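# Proving self-products sound by following a violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *self-product* is a non-probabilistic program that runs two copies of a randomized program in lockstep and adds up their privacy costs in ghost variables. Barthe, Gaboardi, Gallego Arias, Hsu, Kunz and Strub showed that a Hoare specification of the self-product implies $(\epsilon,\delta)$-differential privacy of the original program. Their proof constructs an approximate lifting by induction on the program.

We give a direct proof. We attach one number to each configuration of the self-product. This number exceeds $\delta$ at the start if privacy fails, and it is at most $\delta$ at any exit that meets the specification. One averaging inequality shows that a value above $\delta$ always passes to some successor. A privacy violation therefore yields a run that breaks the specification.

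## I. Introduction

Differential privacy [4] compares the output distributions of a program on two related inputs. Hoare logic constrains one execution at a time, and says nothing about probabilities. The main theorem of Barthe et al. [2, Theorem 5] connects the two.

*Verifying privacy with self-products.* From a probabilistic program $c$, they build a program $\lceil c\rceil$ that executes two copies of $c$. Whenever $c$ samples, $\lceil c\rceil$ hands both copies the same arbitrary value and charges a cost to the ghost variables $\mathtt v_\epsilon$ and $\mathtt v_\delta$. The theorem says that $c$ is $(\epsilon,\delta)$-private if every run of $\lceil c\rceil$ ends with equal outputs and with costs at most $\epsilon$ and $\delta$.

*Following a violation.* The original proof assembles a relation between output distributions from relations for the subprograms. We argue in the opposite direction. Suppose that some set of outputs is too likely on the first input, compared with the second. At a sampling instruction this discrepancy is an average over the possible samples. Some sample therefore preserves it, even after the cost of the instruction is paid. By always choosing such a sample, we obtain a run of $\lceil c\rceil$ that can never reach the postcondition.

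*Contributions.* We turn this idea into a complete proof (§III). It treats $\epsilon$ and $\delta$ together, and covers the Laplace mechanism, the Exponential mechanism, and the accuracy specification used in [2] for Propose-Test-Release. It needs no lifting, no composition theorem, no induction on programs, and no limit argument for loops. It also drops the assumption of [2] that loop guards are independent of sampled values.

We compare it with earlier proofs in §IV and give examples in §V. The appendices contain side results that the main proof does not use.

## II. A primer on differential privacy

**Definition 1.** Let $\epsilon,\delta\ge0$, and let $\Psi$ be a relation on memories. A program is *$(\epsilon,\delta)$-differentially private with respect to $\Psi$* if, for all $m_1\,\Psi\,m_2$ and every set $A$ of outputs,
$$\Pr[\text{output from }m_1\text{ is in }A]\le e^{\epsilon}\Pr[\text{output from }m_2\text{ is in }A]+\delta .$$

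Both mechanisms of [2, Fig. 1] draw a value $v$ from a countable set $R$ with probability proportional to $e^{u(v)}$, where the sum of these weights is finite. For a parameter $\eta>0$:

- the *Laplace mechanism* $\mathsf{Lap}_\eta(t)$ has $R=\mathbb Z$ and $u(v)=-\eta|v-t|/2$;
- the *Exponential mechanism* $\mathsf{Exp}_\eta(s,t)$, with score function $s$, has $u(v)=\eta\,s(t,v)/2$.

One observation of McSherry and Talwar [12] handles both.

**Lemma 1.** *Let $p_1,p_2$ be the distributions proportional to $e^{u_1},e^{u_2}$. If $|u_1-u_2|\le\alpha/2$ everywhere, then $p_1\le e^\alpha p_2$ everywhere.*

*Proof.* We have $e^{u_1(v)}\le e^{\alpha/2}e^{u_2(v)}$ and $\sum_w e^{u_1(w)}\ge e^{-\alpha/2}\sum_w e^{u_2(w)}$. Divide. ∎

## III. Self-products

The first two subsections recall the setting of [2]. The third proves the theorem.

### A. Source language

Commands are given by
$$c::=\mathsf{skip}\mid c;c\mid x\leftarrow e\mid x\sim M\mid \mathsf{if}\ b\ \mathsf{then}\ c\ \mathsf{else}\ c\mid\mathsf{while}\ b\ \mathsf{do}\ c,$$
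where $x\sim M$ samples from $M=\mathsf{Lap}_\eta(e)$ or $M=\mathsf{Exp}_\eta(s,e)$. A program is a command followed by a returned expression. We write $o(m)$ for the value of that expression in memory $m$. Commands have the usual sub-distribution semantics $[\![c]\!]\,m$, in which loops are least fixed points [11].

Let $k$ range over finite sequences of commands, with $\mathsf{done}$ the empty sequence. Instructions other than sampling take the familiar deterministic steps:
$$\begin{aligned}
(\mathsf{skip};k,\ m)&\to(k,\ m),\\
(x\leftarrow e;k,\ m)&\to(k,\ m[x\mapsto e(m)]),\\
((\mathsf{if}\ b\ \mathsf{then}\ c\ \mathsf{else}\ c');k,\ m)&\to(c;k,\ m)\ \text{ if } b(m),\ \text{ else } (c';k,\ m),\\
((\mathsf{while}\ b\ \mathsf{do}\ c);k,\ m)&\to(c;(\mathsf{while}\ b\ \mathsf{do}\ c);k,\ m)\ \text{ if } b(m),\ \text{ else } (k,\ m).
\end{aligned}$$

For a fixed set $A$ of outputs, let $P(k,m)\in[0,1]$ be the probability that $k$, started in $m$, terminates with output in $A$. The defining equations of the semantics give
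$$P(\mathsf{done},m)=\mathbf 1[o(m)\in A],\tag{1}$$
$$P(k,m)=P(k',m')\quad\text{if }(k,m)\to(k',m'),\tag{2}$$
$$P(x\sim M;k,\ m)=\sum_{v\in R}p(v)\,P(k,m[x\mapsto v]),\tag{3}$$
where $p$ is the distribution of $M$ in $m$. For a loop, (2) is the fixed-point equation. The proof uses nothing else about the semantics.

### B. Building the product

The self-product acts on two copies of the variables, marked $1$ and $2$, and on the ghost variables $\mathtt v_\epsilon,\mathtt v_\delta$:
$$\begin{aligned}
\lceil\mathsf{skip}\rceil&=\mathsf{skip},\qquad \lceil c;c'\rceil=\lceil c\rceil;\lceil c'\rceil,\\
\lceil x\leftarrow e\rceil&=x_1\leftarrow e_1;\ x_2\leftarrow e_2,\\
\lceil x\sim M\rceil&=(x_1,x_2)\leftarrow M^\diamond,\\
\lceil\mathsf{if}\ b\ \mathsf{then}\ c\ \mathsf{else}\ c'\rceil&=\mathsf{assert}(b_1=b_2);\ \mathsf{if}\ b_1\ \mathsf{then}\ \lceil c\rceil\ \mathsf{else}\ \lceil c'\rceil,\\
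\lceil\mathsf{while}\ b\ \mathsf{do}\ c\rceil&=\mathsf{assert}(b_1=b_2);\ \mathsf{while}\ b_1\ \mathsf{do}\ (\lceil c\rceil;\mathsf{assert}(b_1=b_2)).
\end{aligned}$$

The abstract call $M^\diamond$ assigns one arbitrary value $v\in G$ to both $x_1$ and $x_2$. It adds $\alpha$ to $\mathtt v_\epsilon$ and $\beta$ to $\mathtt v_\delta$. The table gives $G$, $\alpha$ and $\beta$, where $t_i,s_i$ are the arguments of $M$ in copy $i$, and $p_i$ is the resulting distribution.

| Specification | Requirement | $G$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| Laplace | none | $\mathbb Z$ | $\eta\lvert t_1-t_2\rvert$ | $0$ |
| Exponential | $s_1=s_2$ and $\alpha<\infty$ | $R$ | $\eta\sup_v\lvert s_1(t_1,v)-s_2(t_2,v)\rvert$ | $0$ |
| Laplace accuracy | $t_1=t_2$ | $\{v:\lvert v-t_1\rvert\le T\}$ | $0$ | in $(0,1)$ |

In the last row, $T$ is any radius such that $p_1$ puts mass at most $\beta$ outside $G$. The verifier selects which Laplace specification applies to a call, and the selection may depend on the run so far. Appendix A reconciles the table with two misprints in [2].

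By Lemma 1, with the triangle inequality for the first row, every call that meets its requirement satisfies
$$p_1\le e^\alpha p_2\qquad\text{and}\qquad p_1(R\setminus G)\le\beta<1.\tag{4}$$
In particular, $G$ is nonempty.

A *configuration* $\sigma=(k,m_1,m_2,a,d)$ records that $\lceil k\rceil$ remains to be run, that the two memories are $m_1,m_2$, and that $\mathtt v_\epsilon=a$ and $\mathtt v_\delta=d$. It is *final* if $k=\mathsf{done}$. It *fails* if the next assertion or requirement is false.

After checking that the guards agree, $\lceil\mathsf{while}\ b\ \mathsf{do}\ c\rceil$ either exits or continues as $\lceil c\rceil;\lceil\mathsf{while}\ b\ \mathsf{do}\ c\rceil$. So a configuration that is neither final nor failing makes one of two kinds of move.

- *Deterministic move.* The successor is $(k',m_1',m_2',a,d)$, where $(k,m_i)\to(k',m_i')$ for $i=1,2$.
- *Call.* Here $k=(x\sim M;k')$. For $v\in R$, put
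$$\sigma_v=(k',\ m_1[x\mapsto v],\ m_2[x\mapsto v],\ a+\alpha,\ d+\beta).$$
The successors are the $\sigma_v$ with $v\in G$.

A Hoare judgment is *valid* if every run from its precondition terminates, without failing, in its postcondition. This is total correctness, which is what the rules of [2, Fig. 3] establish: their loop rule carries a variant, and termination is a standing assumption of [2]. Appendix B treats partial correctness as well.

### C. Soundness

Write $\mathtt{out}_i$ for $o(m_i)$.

**Theorem 1** ([2, Theorem 5]). *Suppose that the judgment*
$$\{\Psi\wedge\mathtt v_\epsilon=0\wedge\mathtt v_\delta=0\}\ \ \lceil c\rceil\ \ \{\mathtt{out}_1=\mathtt{out}_2\wedge\mathtt v_\epsilon\le\epsilon\wedge\mathtt v_\delta\le\delta\}$$
*is valid. Then $c$ is $(\epsilon,\delta)$-differentially private with respect to $\Psi$.*

Given a set $A$ of outputs and a configuration $\sigma=(k,m_1,m_2,a,d)$, define
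$$D(\sigma)=\max\bigl\{0,\ P(k,m_1)-e^{\epsilon-a}P(k,m_2)\bigr\},\qquad V(\sigma)=d+D(\sigma).$$
Thus $V$ is the amount of $\delta$ already spent, plus the amount still needed to account for $A$. Note that $0\le D\le1$. The theorem rests on one property of $V$.

**Lemma 2.** *If $\sigma$ is neither final nor failing and $V(\sigma)>\delta$, then some successor $\sigma'$ has $V(\sigma')>\delta$.*

*Proof.* A deterministic move leaves $V$ unchanged, by (2). At a call, put $f_i(v)=P(k',m_i[x\mapsto v])$. By (3) and (4),
$$\begin{aligned}
P(k,m_1)-e^{\epsilon-a}P(k,m_2)
&\le\sum_{v\in R}p_1(v)\bigl(f_1(v)-e^{\epsilon-a-\alpha}f_2(v)\bigr)&&\text{since }p_2\ge e^{-\alpha}p_1\\
&\le\sum_{v\in R}p_1(v)\,D(\sigma_v)&&\text{by definition of }D\\
&\le\beta+\sup_{v\in G}D(\sigma_v)&&\text{since }0\le D\le1,\ p_1(R\setminus G)\le\beta.
\end{aligned}$$
The last expression is nonnegative, so it also bounds $D(\sigma)$. Adding $d$ gives $\delta<V(\sigma)\le\sup_{v\in G}V(\sigma_v)$. ∎

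*Proof of Theorem 1.* Suppose that privacy fails for some $m_1\,\Psi\,m_2$ and some set $A$. Then $V>\delta$ at the initial configuration $(c,m_1,m_2,0,0)$. Run the product from there, using Lemma 2 to keep $V>\delta$ at each move.

By validity, this run ends in a final configuration with equal outputs, $a\le\epsilon$ and $d\le\delta$. By (1), the two probabilities in $D$ are then equal, and $e^{\epsilon-a}\ge1$. Hence $D=0$ and $V=d\le\delta$, a contradiction. ∎

## IV. Comparison with earlier proofs

*The original proof.* Barthe et al. [2] derive the theorem from a statement about approximate liftings of arbitrary postconditions, which we neither use nor reprove. That statement needs lemmas on composition, framing and sampling, drawn in part from apRHL [3]. It then needs an induction on commands, an inner induction on loop approximants, and a passage to the limit. The accuracy specification requires a further witness distribution. In our proof, sequencing, branching and looping all fall under the single observation that a deterministic move does not change $V$.

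*Proofs for pure privacy.* LightDP [17] and ShadowDP [16] prove related transformations sound by a structural induction that bounds the cost for each final memory. Albarghouthi and Hsu [1] compose couplings whose cost varies with the sample. These systems allow more general pairings of samples, but their theorems have $\delta=0$. Hsu [9] points to sequential composition and the additive parameter as the difficulties with variable costs.

For $\delta=0$, one can also write the semantics as a sum over traces and multiply likelihood ratios along each trace. Extending this to Theorem 1 takes a second argument, a union bound whose terms depend on the history. Lemma 2 needs neither the decomposition into traces nor the separate union bound.

*Proofs by adaptive composition.* One could encode the program as an adaptive analyst and invoke the basic privacy filter of Rogers et al. [14]. The difficulty would then lie in that result. Its proof reduces to randomized response through a theorem of Kairouz, Oh and Viswanath [10], and removes $\delta$ by a coupling. Our proof assumes no such result, and Appendix C shows that it extends to arbitrary $(\alpha,\beta)$-private primitives by changing one line.

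## V. Examples

### A. Costs that depend on samples

Let $t$ be a secret integer, let $\Psi$ say that $|t_1-t_2|\le1$, and consider
$$x\sim\mathsf{Lap}_\eta(0);\quad y\sim\mathsf{Lap}_\eta(\mathbf 1[x>0]\,t);\quad z\sim\mathsf{Lap}_\eta(\mathbf 1[x\le0]\,t);\quad\mathsf{return}\ (x,y,z).$$
Every run of the product spends $\eta|t_1-t_2|$. So the program is $(\eta,0)$-private, although the worst-case costs of its instructions add up to $2\eta$.

After the second instruction, $\mathtt v_\epsilon$ depends on $x$. The sequencing case in [2, Appendix B] takes this value to be the same on all runs, so as written it does not cover this program. Our proof follows a single run and never compares the costs of different runs.

### B. Why termination matters

Consider
$$x\leftarrow0;\quad(\mathsf{while}\ |x|\le T\ \mathsf{do}\ x\sim\mathsf{Lap}_\eta(0));\quad\mathsf{return}\ t.$$
This program reveals $t$ with probability one. Under the accuracy specification its product never leaves the loop, so it is partially correct for every postcondition. The violation produced by Lemma 2 is an infinite run.

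## VI. Related work

*Averaging arguments.* Moving to an outcome that is at least as bad as the average is the method of conditional expectations, which goes back to Erdős and Selfridge [6]. The quantity $D$ is the expression behind the $\epsilon$-distance of [2], [3], evaluated at one event. Truncating such an expression to $[0,1]$ is a standard device in proofs of basic composition [5, Appendix B].

*Remaining budgets.* The closest argument we know is that of Hartmann et al. [7]. They prove an output-dependent composition theorem by induction on the number of rounds, splitting off the first mechanism and applying a composition lemma. Regehr et al. [13] analyze privacy filters through a Bellman equation and residual budgets. The idea of tracking the remaining budget is thus not ours. What we add is its use, through the single quantity $V$, to turn a privacy violation into a counterexample to the Hoare judgment.

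*Program logics.* Sato [15] removes the witness distributions from approximate liftings, while keeping a compositional soundness proof. Haselwarter et al. [8] treat budgets as resources in a higher-order separation logic and verify privacy filters in it. Their logic is far more expressive than self-products, and it is built on the Iris framework.

## VII. Conclusion

Self-products are sound because a privacy violation cannot disappear along every branch of a sampling instruction. The only probabilistic inputs are the two bounds in (4) and the fact that an average is at most a supremum. We have not addressed the vertex cover example of [2], whose sampling primitive lies outside the original theorem.

## References

[1] A. Albarghouthi and J. Hsu. Synthesizing coupling proofs of differential privacy. POPL 2018. arXiv:1709.05361.

[2] G. Barthe, M. Gaboardi, E. J. Gallego Arias, J. Hsu, C. Kunz, and P.-Y. Strub. Proving differential privacy in Hoare logic. CSF 2014. arXiv:1407.2988.

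[3] G. Barthe, B. Köpf, F. Olmedo, and S. Zanella-Béguelin. Probabilistic relational reasoning for differential privacy. *ACM TOPLAS* 35(3), 2013.

[4] C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.

[5] C. Dwork and A. Roth. *The Algorithmic Foundations of Differential Privacy*. Now Publishers, 2014.

[6] P. Erdős and J. L. Selfridge. On a combinatorial game. *J. Combin. Theory Ser. A* 14, 1973.

[7] V. Hartmann, V. Bindschaedler, A. Bentkamp, and R. West. Privacy accounting εconomics: Improving differential privacy composition via a posteriori bounds. 2022. arXiv:2205.03470.

[8] P. G. Haselwarter, A. Aguirre, S. O. Gregersen, K. H. Li, J. Tassarotti, and L. Birkedal. Modular verification of differential privacy in probabilistic higher-order separation logic. PLDI 2026. arXiv:2604.12713.

[9] J. Hsu. *Probabilistic Couplings for Probabilistic Reasoning*. PhD thesis, 2017. arXiv:1710.09951.

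[10] P. Kairouz, S. Oh, and P. Viswanath. The composition theorem for differential privacy. ICML 2015.

[11] D. Kozen. Semantics of probabilistic programs. *J. Comput. Syst. Sci.* 22(3), 1981.

[12] F. McSherry and K. Talwar. Mechanism design via differential privacy. FOCS 2007.

[13] M. Regehr, B. Hu, E. Leeman, P. Manurangsi, P. Tholoniat, and M. Lécuyer. Privacy filters are captured by residues: A characterization of free natural filters and the cost of adaptivity. 2026. arXiv:2602.15815.

[14] R. Rogers, A. Roth, J. Ullman, and S. Vadhan. Privacy odometers and filters: Pay-as-you-go composition. NIPS 2016. arXiv:1605.08294.

[15] T. Sato. Approximate relational Hoare logic for continuous random samplings. 2016. arXiv:1603.01445.

[16] Y. Wang, Z. Ding, G. Wang, D. Kifer, and D. Zhang. Proving differential privacy with shadow execution. PLDI 2019. arXiv:1903.12254.

[17] D. Zhang and D. Kifer. LightDP: Towards automating differential privacy proofs. POPL 2017. arXiv:1607.08228.

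## Appendix A. The mechanism specifications

*The Exponential mechanism.* Figure 2 of [2] charges $\eta|t_1-t_2|$, whereas its Figure 4 and its proof charge the largest change in the score. We follow the latter. Since (4) survives any increase in $\alpha$, the former charge is also covered whenever it is at least as large.

*The accuracy radius.* Put $q=e^{-\eta/2}$. For an integer $t$ and $T\ge0$, summing the geometric series gives
$$\Pr\bigl[\,|\mathsf{Lap}_\eta(t)-t|>T\,\bigr]=\frac{2q^{\lfloor T\rfloor+1}}{1+q}\le2q^T.$$
So $T=(2/\eta)\log(2/\beta)$ is admissible, in agreement with the general tail bound in the appendix of [2].

The radius printed in [2] is $\log(2/\beta)/(2\eta)$, which is too small. For $\eta=2\log2$ and $\beta=1/8$ it equals $1$, and the mass outside it is $1/3$. Take the program that samples $x\sim\mathsf{Lap}_\eta(0)$ and returns a secret $t\in\{1,2\}$ if $|x|>1$, and $0$ otherwise. With the printed radius, it would verify with $\delta=1/8$. Yet it reveals the secret with probability $1/3$, so the correction is necessary.

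## Appendix B. Products that need not terminate

**Proposition 1.** *Suppose that no run of $\lceil c\rceil$ from the precondition of Theorem 1 fails, that $\mathtt v_\delta\le\delta$ throughout every such run, and that every final configuration reached satisfies the postcondition. Then $c$ is $(\epsilon,\delta)$-differentially private with respect to $\Psi$.*

In particular, partial correctness suffices when the accuracy specification is not used, since $\mathtt v_\delta$ then stays zero.

*Proof.* Let $P_0=0$, and define $P_{n+1}$ by the right-hand sides of (1)–(3) with $P_n$ in place of $P$. Induction on $n$ gives $P_n\le P_{n+1}\le P$, and the limit $Q$ satisfies (1)–(3) by monotone convergence. Induction on commands, and on the approximants of each loop, gives
$$\sum_{m'}([\![c]\!]\,m)(m')\,Q(k,m')\le Q(c;k,\ m).$$
Taking $k=\mathsf{done}$ shows that $P\le Q$. Hence $P_n\uparrow P$, which is the standard agreement of the operational and denotational semantics.

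Define $V_n$ like $V$, with $P_n$ in place of $P$. If privacy fails, then $V_n>\delta$ at some initial configuration, for some $n$. The proof of Lemma 2 shows that if $V_{j+1}>\delta$ at a configuration that is neither final nor failing, then $V_j>\delta$ at some successor. Within $n$ moves we reach a configuration with $V_j>\delta$ that is final or has $j=0$. In both cases $V_j=d\le\delta$, a contradiction. ∎

## Appendix C. Other mechanisms

Theorem 1 also holds for any discrete primitive whose call takes $G=R$ and charges $\alpha,\beta\ge0$ such that $p_1(S)\le e^\alpha p_2(S)+\beta$ for all $S\subseteq R$.

Indeed, put $r=\min(p_1,e^\alpha p_2)$. Taking $S=\{v:p_1(v)>e^\alpha p_2(v)\}$ gives $\sum_v(p_1(v)-r(v))\le\beta$. The calculation in Lemma 2 becomes
$$P(k,m_1)-e^{\epsilon-a}P(k,m_2)\le\beta+\sum_v r(v)\bigl(f_1(v)-e^{\epsilon-a-\alpha}f_2(v)\bigr)\le\beta+\sup_v D(\sigma_v),$$
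and the rest of the proof is unchanged.
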